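\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,tikz-cd}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lto}{\mathrel{\ooalign{$\rightarrow$\cr\hidewidth$\mapstochar\mkern3mu$\hidewidth}}}
\newcommand{\lcto}{\lto\cdots\lto}
\newcommand{\tto}{\Rightarrow}
\newcommand{\iso}{\cong}
\newcommand{\rf}{\mathbin{\blacktriangleleft}}
\newcommand{\wc}{\circledast}
\newcommand{\odotl}{\mathbin{\odot_L}}
\newcommand{\cells}[2]{\langle #1\,;\,#2\rangle}
\newcommand{\V}{\mathbb V}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbf A}
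\newcommand{\B}{\mathbf B}
\newcommand{\E}{\mathbf E}
\newcommand{\X}{\mathbf X}
\newcommand{\Z}{\mathbf Z}
\DeclareMathOperator{\colim}{colim}

\title{Nerves and cocompletions in formal category theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18D70, 18D60, 18A35, 18D20}

\begin{document}

\begin{abstract}
Arkor and McDermott have proved that presheaf objects in a virtual equipment are, under three hypotheses, free cocompletions. They deduce that every category enriched in a suitable bicategory has a free cocompletion under any class of colimit-small weights. We give short proofs of both theorems, with the same hypotheses and the same double categorical universal property. The formal theorem is reduced to one commutative square of sets of 2-cells. For the enriched theorem, all questions of size are settled by one induction on small presheaves, which uses only ordinary limits and colimits.
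\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\A$ be a small category, and let $\E$ be a full subcategory of the presheaf category $\widehat\A$ containing the representables. Every presheaf $r$ on $\A$, whether or not it lies in $\E$, has a \emph{nerve} $\widehat\A(-,r)\colon\E^{\mathrm{op}}\to\mathbf{Set}$. Nerves have two elementary properties.
\begin{enumerate}
\item Restricting the nerve of $r$ to the representables gives back $r$.
\item If a colimit in $\widehat\A$ of objects of $\E$ lies in $\E$, then every nerve sends it to a limit.
\end{enumerate}
These properties make sense even when no category of all presheaves can be formed, since a nerve is just a right lift of distributors. We use them to give simpler proofs of two theorems of Arkor and McDermott. The first is the central result of their paper~\cite[Theorem~7.1]{AM26}.

\begin{theorem*}[\ref{formal}]
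In a strict virtual equipment, let $A$ be a $\PP$-admissible object, with presheaf object $\pi\colon E\lto A$ and embedding $y\colon A\to E$. Suppose that $\PP$ is closed, up to isomorphism, under left-composition with the weights in a class $\Phi$, that $\pi$ belongs to the colimit saturation of $\Phi$, and that $\pi$ is lifting. Then $y$ is a $\Phi$-cocompletion.
\end{theorem*}

The second is their principal application~\cite[Theorem~9.44]{AM26}.

\begin{theorem*}[\ref{enriched}]
Suppose that a bicategory $\V$ is locally complete, is locally cocomplete, and has right lifts. For any class $\Phi$ of colimit-small weights and any, possibly large, $\V$-category $\A$, the closure of the representables under $\Phi$-colimits in the $\V$-category of small presheaves is a $\Phi$-cocompletion of $\A$.
\end{theorem*}

In both statements, a weight is a chain of loose-cells of any length, and \emph{cocompletion} has the strong meaning of \cite{AM26}: loose-cells must extend along the embedding, as well as tight-cells.

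The proofs rest on two observations. First, density of $\pi$ says that the loose-identity on $E$ is itself a nerve. The Yoneda lemma and the existence of colimits in $E$ are therefore special cases of (1) and (2), and need no separate treatment. Property (2), in turn, is a single commutative square. Second, small presheaves are generated from the representables by ordinary colimits and the action of the 1-cells of $\V$. Each lift and composite that we need has an evident formula for representables and for these two operations, so its existence, and the smallness of the composites, follow by induction. This avoids cutting a chain of distributors down to small subcategories and reassociating the result.

\subsection{Outline of the paper}

Section~\ref{prelim} gives the definitions. Section~\ref{nerves} establishes the two properties of nerves and the formal theorem, and Section~\ref{enrichment} proves the enriched theorem. Section~\ref{context} compares the arguments with the earlier ones. We assume the basic calculus of companions and conjoints of Cruttwell and Shulman~\cite{CS10}, stated as \eqref{bend} below. From \cite{AM26} we take definitions and notation, but no results.

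\subsection{Related work}

The description of weighted colimits by lifts comes from the work of Street and Walters~\cite{SW78} and Wood~\cite{Woo82}. Koudenburg~\cite[Theorem~7.6]{Kou24} proved that Yoneda embeddings in augmented virtual double categories have, under comparable hypotheses, the 2-categorical universal property of a cocompletion. The universal property for loose-cells is due to Arkor and McDermott, whose paper is the closest to this one. In particular, the two properties of nerves appear there, spread over several results; our contribution to the formal theorem is a more direct derivation.

Over a symmetric monoidal base, Lindner~\cite{Lin74} identified the small presheaves with the free cocompletion (see also \cite{DL07}), and Kelly~\cite[Theorem~5.35]{Kel82} treated arbitrary classes of small weights. Our final step, which uses the minimality of the closure, is Kelly's method; Garner and Shulman~\cite[Theorem~12.1]{GS16} use it for enriched bicategories. The fact behind our induction on small presheaves, that weighted colimits are built from copowers and conical colimits, is also classical: see \cite[Theorem~3.73]{Kel82} and, for bicategorical bases, \cite{GP99}. Cocompletions of small categories enriched in a closed bicategory were constructed by Street~\cite{Str83} and, for certain classes of weights, by Betti~\cite{Bet85}.

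\subsection{Size conventions}

As in \cite{AM26}, \emph{small} refers to a fixed Grothendieck universe. The cells of the base bicategory, and the objects of each enriched category, form sets that need not be small.

\section{Lifts and colimits in a virtual equipment}\label{prelim}

\subsection{Virtual equipments}

We work in a virtual equipment~\cite[Definition~7.6]{CS10}, i.e.\ a virtual double category with loose-identities $E(1,1)$ and restrictions $p(f,g)$. As in \cite{AM26}, it is \emph{strict}: restriction is strictly functorial. Tight-cells are written $\to$ and loose-cells $\lto$. A loose-cell $p\colon B\lto A$ should be thought of as a distributor $p(a,b)$, contravariant in $a$. A \emph{weight} $\vec p\colon A_n\lcto A_0$ is a chain of $n\ge0$ loose-cells $p_k\colon A_k\lto A_{k-1}$. We write $\cells{\vec p}{r}$ for the class of globular 2-cells $p_1,\dots,p_n\tto r$, and $\psi\circ(\phi_1,\dots,\phi_n)$ for composition.

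A 2-cell $\phi\colon p,m\tto r$ restricts to 2-cells $p(f,g),m(g,x)\tto r(f,x)$; we write $\phi_g$ for the one in which $f$ and $x$ are identities. The loose-identity carries a nullary 2-cell $\iota\colon{}\tto E(1,1)$, and inserting $\iota$ at any position is a bijection on 2-cells. Thus identity 2-cells correspond to unitors $E(1,1),m\tto m$ and $p,E(1,1)\tto p$. Their restrictions are the \emph{actions}
\[
\ell\colon E(g,c),m(c,1)\tto m(g,1),\qquad \rho\colon p(1,g),E(g,c)\tto p(1,c),
\]
under which the restriction $\iota_g\colon{}\tto E(g,g)$ of $\iota$ acts trivially. Every 2-cell $\phi\colon p,m\tto r$ satisfies
\begin{equation}\label{balanced}
\phi_g\circ(1,\ell)=\phi_c\circ(\rho,1).
\end{equation}
Indeed, for $g=c=1_E$ both sides become $\phi$ on inserting $\iota$, and the general case is a restriction of this one. For the same reason, every 2-cell $m\tto m'$ commutes with $\ell$.

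Pasting with the units of a companion $E(1,g)$ and of a conjoint $X(x,1)$ gives the following bijections~\cite[\S7, especially Theorems~7.16 \& 7.20]{CS10}. Their inverses are given by pasting with the actions.
\begin{equation}\label{bend}
\begin{aligned}
\cells{p,E(1,g),\vec t}{r}&\iso\cells{p(1,g),\vec t}{r}\\
\cells{E(1,g),\vec t}{m}&\iso\cells{\vec t}{m(g,1)}\\
\cells{\vec t,X(x,1)}{m}&\iso\cells{\vec t}{m(1,x)}
\end{aligned}
\end{equation}
In particular, 2-cells $f\tto f'$ between tight-cells, i.e.\ nullary 2-cells into $X(f,f')$, correspond functorially to 2-cells $X(f',1)\tto X(f,1)$. A loose-cell is \emph{corepresentable} if it is isomorphic to some $X(f,1)$.

\subsection{Lifts and composites}

\begin{definition}[{\cite[\S2]{AM26}}]
A 2-cell $\varepsilon\colon\vec p,m\tto r$ is a \emph{right lift}, written $m=r\rf\vec p$, if
\[\varepsilon\circ(1,-)\colon\cells{\vec t}{m}\to\cells{\vec p,\vec t}{r}\]
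is bijective for all $\vec t$. A loose-cell $p\colon E\lto A$ is \emph{lifting} if $r\rf p$ exists for all $r\colon X\lto A$, and \emph{dense} if $\rho\colon p,E(1,1)\tto p$ is a right lift. A 2-cell $\kappa\colon q,\vec p\tto k$ is a \emph{left-composite}, written $k=q\odotl\vec p$, if
\[-\circ(\kappa,1)\colon\cells{k,\vec t}{r}\to\cells{q,\vec p,\vec t}{r}\]
is bijective for all $\vec t$ and $r$. (The same then holds for non-globular 2-cells, by restricting $r$.)
\end{definition}

We need only one general fact about right lifts.

\begin{lemma}[{cf.~\cite[Lemma~3.6]{AM24}}]\label{restrict}
Let $p\colon E\lto A$ and $m\colon X\lto E$. If $\varepsilon\colon p,m\tto r$ is a right lift, then so is its restriction $p(1,g),m(g,x)\tto r(1,x)$, for all tight-cells $g$ into $E$ and $x$ into $X$.
\end{lemma}

\begin{proof}
By \eqref{bend} and the universal property of $\varepsilon$,
\[
\cells{\vec t}{m(g,x)}\iso\cells{E(1,g),\vec t,X(x,1)}{m}\iso\cells{p,E(1,g),\vec t,X(x,1)}{r}\iso\cells{p(1,g),\vec t}{r(1,x)}.
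\]
The outer bijections come from precomposing units, which commutes with postcomposing $\varepsilon$. Hence the composite is postcomposition with the restriction of $\varepsilon$.
\end{proof}

\subsection{Colimits and cocompletions}

\begin{definition}[{\cite[Definitions~2.25 \& 2.27]{AM26}}]
Given $\vec p\colon Z\lcto B$ and $g\colon B\to E$, a \emph{cocone} is a tight-cell $c\colon Z\to E$ with a 2-cell $\lambda\colon\vec p\tto E(g,c)$. It is \emph{respected} by $m\colon X\lto E$ if
\[\ell\circ(\lambda,1)\colon\vec p,m(c,1)\tto m(g,1)\]
is a right lift. It is a \emph{colimit}, written $c=\vec p\wc g$, if it is respected by $E(1,1)$.

The \emph{left extension} of $f\colon A\to X$ along $y\colon A\to E$ is the colimit $\tilde f=E(y,1)\wc f$. Its \emph{unit} $f\tto\tilde fy$ is $\lambda(1,y)\circ\iota_y$.
\end{definition}

By the third bijection of \eqref{bend}, every 2-cell $\vec p,E(c,1)\tto E(g,1)$ is $\ell\circ(\lambda,1)$ for a unique $\lambda$. So a colimit $\vec p\wc g$ is the same thing as a corepresentation of the right lift $E(g,1)\rf\vec p$.

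\begin{definition}[{\cite[Definitions~6.1 \& 6.4]{AM26}}]
Fix a class $\Phi$ of weights. An object $E$ is \emph{$\Phi$-cocomplete} if it has all colimits with weights in $\Phi$. For such $E$, a loose-cell $X\lto E$ is \emph{$\Phi$-exact} if it respects these colimits. A tight-cell $f\colon E\to X$ is \emph{$\Phi$-cocontinuous} if it preserves them; since $E$ acts on $X(f,1)$ through $f$, this says that $X(f,1)$ is $\Phi$-exact.

The \emph{colimit saturation} of $\Phi$ consists of those weights $\vec p$ such that $\vec p$-colimits exist in every $\Phi$-cocomplete object and are respected by every $\Phi$-exact loose-cell.
\end{definition}

\begin{definition}[{\cite[Definition~6.8]{AM26}}]\label{cocompletion}
A tight-cell $y\colon A\to E$ is a \emph{$\Phi$-cocompletion} if it has the following properties.
\begin{enumerate}
\item $E$ is $\Phi$-cocomplete.
\item Every $f\colon A\to X$, with $X$ $\Phi$-cocomplete, has a left extension along $y$ whose unit is invertible. This extension is $\Phi$-cocontinuous, and is isomorphic to any $\Phi$-cocontinuous $f'$ with $f'y\iso f$.
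\item Every $r\colon X\lto A$ has a right lift $\varepsilon\colon E(y,1),\tilde r\tto r$ for which $\varepsilon_y\circ(\iota_y,1)\colon\tilde r(y,1)\tto r$ is invertible. This lift is $\Phi$-exact, and is isomorphic to any $\Phi$-exact $m$ with $m(y,1)\iso r$.
\end{enumerate}
\end{definition}

\section{Cocompletions via nerves}\label{nerves}

\subsection{Nerves}\label{setting}

In this subsection, fix a dense and lifting loose-cell $\pi\colon E\lto A$, a tight-cell $y\colon A\to E$, and an isomorphism $A(1,1)\iso\pi(1,y)$. Let $\eta\colon{}\tto\pi(1,y)$ be the image of $\iota$ under this isomorphism.

\begin{definition}
The \emph{nerve} of $r\colon X\lto A$ is the right lift $Nr:=r\rf\pi\colon X\lto E$. We write $\varepsilon\colon\pi,Nr\tto r$ for its universal 2-cell.
\end{definition}

Density says that $E(1,1)$ is the nerve of $\pi$, with $\varepsilon=\rho$. In each part of the next lemma, the second assertion is the case $r=\pi$ of the first.

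\begin{lemma}\label{nerve-lemma}
\leavevmode
\begin{enumerate}
\item For every $r$, the 2-cell $\theta_r:=\varepsilon_y\circ(\eta,1)\colon(Nr)(y,1)\tto r$ is invertible. In particular, $E(y,1)\iso\pi$.
\item Given a left-composite $\kappa\colon\pi(1,g),\vec p\tto\pi(1,c)$, there is a cocone $\lambda\colon\vec p\tto E(g,c)$ that is respected by every nerve. In particular, $c=\vec p\wc g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Postcomposition with $\theta_r$ is the composite bijection
\[\cells{\vec t}{(Nr)(y,1)}\iso\cells{\pi(1,y),\vec t}{r}\iso\cells{\vec t}{r}\]
given by Lemma~\ref{restrict} and by inserting $\eta$.

(2) By density and Lemma~\ref{restrict}, $\rho\colon\pi(1,g),E(g,c)\tto\pi(1,c)$ is a right lift, so $\kappa=\rho\circ(1,\lambda)$ for a unique $\lambda$. For any $r$ and $\vec t$, consider the following square.
\[\begin{tikzcd}[column sep=huge]
{\cells{\vec t}{(Nr)(c,1)}} \arrow[r,"{\ell\circ(\lambda,-)}"] \arrow[d,"{\varepsilon_c\circ(1,-)}"'] &
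{\cells{\vec p,\vec t}{(Nr)(g,1)}} \arrow[d,"{\varepsilon_g\circ(1,-)}"]\\
{\cells{\pi(1,c),\vec t}{r}} \arrow[r,"{-\circ(\kappa,1)}"'] &
{\cells{\pi(1,g),\vec p,\vec t}{r}}
\end{tikzcd}\]
By \eqref{balanced}, both paths send $\psi$ to $\varepsilon_c\circ(\kappa,\psi)$. The vertical maps are bijective by Lemma~\ref{restrict}, and the bottom map by hypothesis. Hence the top map is bijective, which says that $Nr$ respects $\lambda$.
\end{proof}

The isomorphism $\theta_\pi\colon E(y,1)\iso\pi$ carries $\iota_y$ to $\rho\circ(\eta,\iota_y)=\eta$. From now on, we therefore identify $(\pi,\eta)$ with $(E(y,1),\iota_y)$. Then $Nr$ and $\theta_r$ are precisely the lift and the 2-cell in Definition~\ref{cocompletion}(3).

Call $\pi$ \emph{$\Phi$-closed} if, for all $\vec p\colon Z\lcto B$ in $\Phi$ and $g\colon B\to E$, there is a left-composite $\pi(1,g),\vec p\tto\pi(1,c)$ for some $c\colon Z\to E$.

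\begin{corollary}\label{reduction}
If $\pi$ is $\Phi$-closed, then $E$ is $\Phi$-cocomplete and every nerve is $\Phi$-exact. In this case, $y$ is a $\Phi$-cocompletion provided that
\begin{enumerate}
\item[(a)] $N(X(f,1))$ is corepresentable, for every $f\colon A\to X$ with $X$ $\Phi$-cocomplete;
\item[(b)] $m\iso N(m(y,1))$, for every $\Phi$-exact $m\colon X\lto E$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first sentence follows from Lemma~\ref{nerve-lemma}(2). Together with Lemma~\ref{nerve-lemma}(1) and (b), it gives conditions (1) and (3) of Definition~\ref{cocompletion}.

For condition (2), use (a) to choose $\tilde f$ with $X(\tilde f,1)\iso N(X(f,1))$. Then $\tilde f$ is the left extension of $f$ along $y$, and is $\Phi$-cocontinuous because its conjoint is a nerve. Its unit corresponds under \eqref{bend} to $\theta_{X(f,1)}\colon X(\tilde fy,1)\tto X(f,1)$, so is invertible. If $f'$ is $\Phi$-cocontinuous and $f'y\iso f$, then (b) gives $X(f',1)\iso X(\tilde f,1)$, and so $f'\iso\tilde f$.
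\end{proof}

\begin{remark}
These extensions are unique up to a \emph{unique} compatible isomorphism. Indeed, $m(y,1)$ is the composite of $E(y,1)$ and $m$~\cite[Theorem~7.16]{CS10}, so $\alpha\mapsto\theta_r\circ\alpha(y,1)$ is a bijection $\cells{m}{Nr}\iso\cells{m(y,1)}{r}$. Restriction along $y$ is thus fully faithful on nerves, and hence, by (b), on $\Phi$-exact loose-cells.
\end{remark}

\subsection{Presheaf objects}

\begin{definition}[{\cite[Definitions~3.2 \& 3.16]{AM26}}]
For a class $\PP$ of loose-cells, a \emph{$\PP$-presheaf object} on $A$ is a dense loose-cell $\pi\colon E\lto A$ such that, for every $B$, the assignment $g\mapsto\pi(1,g)$ is a bijection from the tight-cells $B\to E$ onto the loose-cells $B\lto A$ in $\PP$. If, in addition, $A(1,1)\iso\pi(1,y)$ for some $y\colon A\to E$, then $A$ is \emph{$\PP$-admissible}, with \emph{embedding} $y$.
\end{definition}

\begin{theorem}[{\cite[Theorem~7.1]{AM26}}]\label{formal}
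Let $A$ be $\PP$-admissible, with presheaf object $\pi\colon E\lto A$ and embedding $y$, and let $\Phi$ be a class of weights such that
\begin{enumerate}
\item $q\odotl\vec p$ exists and is isomorphic to a member of $\PP$, for all composable $q\in\PP$ and $\vec p\in\Phi$;
\item $\pi$ belongs to the colimit saturation of $\Phi$;
\item $\pi$ is lifting.
\end{enumerate}
Then $y$ is a $\Phi$-cocompletion.
\end{theorem}

\begin{proof}
By (3) we are in the setting of \S\ref{setting}, and by (1) $\pi$ is $\Phi$-closed. We check the two conditions of Corollary~\ref{reduction}. By (2), the colimit $\pi\wc f$ exists whenever $f\colon A\to X$ has $\Phi$-cocomplete codomain, which is (a). Density of $\pi=E(y,1)$ says that $1_E$, with the identity 2-cell, is the colimit $\pi\wc y$. By (2), every $\Phi$-exact $m$ respects this colimit, so that $m\iso m(y,1)\rf\pi$, which is (b).
\end{proof}

\section{Cocompletions of categories enriched in a bicategory}\label{enrichment}

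Let $\V$ be a bicategory. We write composition of 1-cells by juxtaposition, suppress its constraints, and write $\V(v,w)$ for the set of 2-cells from $v$ to $w$, which we call \emph{maps}. Throughout, $\V$ is \emph{locally complete} (its hom-categories have small limits), is \emph{locally cocomplete} (they have small colimits, preserved by composition on either side), and has \emph{right lifts} (each functor $v\mapsto uv$ has a right adjoint $w\mapsto w\rf u$).

\subsection{Enriched presheaves}

Recall the strict virtual equipment of $\V$-categories (\cite{Str83}, \cite[\S9.1]{AM26}). Each object $a$ of a $\V$-category $\A$ has an \emph{extent} $\underline a\in\V$, which $\V$-functors preserve, and the homs are 1-cells $\A(a,a')\colon\underline{a'}\to\underline a$. A distributor $p\colon\B\lto\A$ consists of 1-cells $p(a,b)\colon\underline b\to\underline a$ with commuting actions of $\A$ on the left and of $\B$ on the right. A 2-cell $\vec p\tto r$ is a family of maps
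\[p_1(a_0,a_1)\cdots p_n(a_{n-1},a_n)\to r(a_0,a_n)\]
that is \emph{natural} in each variable $a_k$, meaning that the two ways of acting at that variable agree.

For $U\in\V$, let $\star_U$ be the $\V$-category with one object, of extent $U$, and identity hom. We regard objects of extent $U$ as $\V$-functors out of $\star_U$, and 1-cells $U'\to U$ as distributors $\star_{U'}\lto\star_U$. A \emph{presheaf} on $\B$ of extent $U$ is a distributor $\star_U\lto\B$. The \emph{columns} of a distributor $p\colon\Z\lto\B$ are the presheaves $p(1,z)$, and the \emph{representables} are the columns of $\B(1,1)$.

The presheaves on $\B$ of a given extent form an ordinary category, in which small colimits exist and are computed pointwise. A presheaf $p$ of extent $U$ and a 1-cell $u\colon U'\to U$ give a presheaf $pu\colon b\mapsto p(b)u$ of extent $U'$. Thus $\cells{p,u}{r}$ is the set of morphisms of presheaves $pu\to r$.

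\begin{definition}
Let $p$ be a presheaf on $\B$.
\begin{enumerate}
\item For a presheaf $r$ on $\B$, a \emph{hom} $[p,r]$ is a 1-cell with a \emph{counit} $p,[p,r]\tto r$ that induces bijections $\V(v,[p,r])\iso\cells{p,v}{r}$ for all 1-cells $v$.
\item For $q\colon\B\lto\A$, a \emph{tensor} $q\otimes p$ is a presheaf on $\A$ with a \emph{unit} $q,p\tto q\otimes p$ that induces bijections $\cells{q\otimes p,v}{r}\iso\cells{q,p,v}{r}$ for all 1-cells $v$ and presheaves $r$ on $\A$.
\end{enumerate}
\end{definition}

The next lemma is the familiar principle that representing objects are functorial in their parameters.

\begin{lemma}[{cf.~\cite[\S1.10]{Kel82}, \cite[Lemma~9.12]{AM26}}]\label{parameters}
Let $p\colon\Z\lto\B$, $r\colon\X\lto\B$ and $q\colon\B\lto\A$ be distributors.
\begin{enumerate}
\item If the homs $m(z,x):=[p(1,z),r(1,x)]$ exist, there is a unique distributor structure on $m$ for which the counits form a 2-cell $p,m\tto r$. This 2-cell is a right lift.
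\item If the tensors $k(1,z):=q\otimes p(1,z)$ exist, they are the columns of a distributor $k$ for which the units form a left-composite $q,p\tto k$.
\item If each $r(b,1)$ is corepresentable, then so is $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a chain $\vec t$ with codomain $\Z$, abbreviate $t_1(z,x_1)\cdots t_n(x_{n-1},x)$ to $v$. When $n=0$, this is an identity and $x=z$.

(1) Naturality of the counits in $z$ and $x$ says exactly that the two actions on $m$ are the transposes of
\begin{align*}
p(1,z')\,\Z(z',z)\,m(z,x)&\to p(1,z)\,m(z,x)\to r(1,x),\\
p(1,z)\,m(z,x)\,\X(x,x')&\to r(1,x)\,\X(x,x')\to r(1,x').
\end{align*}
Maps into a hom are determined by their transposes, so the distributor axioms follow from those for $p$ and $r$. Transposition is a bijection between families $v\to m(z,x)$ and families $p(b,z)v\to r(b,x)$ natural in $b$. By the definition of the actions, it takes the naturality equation in each of $z,x_1,\dots,x$ to the naturality equation in the same variable. It therefore restricts to $\cells{\vec t}{m}\iso\cells{p,\vec t}{r}$.

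(2) Let the action $k(1,z)\Z(z,z')\to k(1,z')$ be the morphism of presheaves corresponding to
\[q(a,b)\,p(b,z)\,\Z(z,z')\to q(a,b)\,p(b,z')\to k(a,z').\]
Then the units are natural in $z$. For any 1-cell $u$, morphisms out of $k(1,z)u$ are determined by their composites with the unit, so the action axioms follow from those for $p$. For any distributor $s$, composing with the units is a bijection between families $k(a,z)v\to s(a,x)$ natural in $a$ and families $q(a,b)p(b,z)v\to s(a,x)$ natural in $a$ and $b$. Again it matches the naturality equations in each remaining variable, so it restricts to $\cells{k,\vec t}{s}\iso\cells{q,p,\vec t}{s}$.

(3) Choose isomorphisms $r(b,1)\iso\X(hb,1)$. The left action on $r$ becomes a family of 2-cells $\B(b,b'),\X(hb',1)\tto\X(hb,1)$, which by \eqref{bend} are induced by unique maps $\B(b,b')\to\X(hb,hb')$. The action axioms make $h$ a $\V$-functor, and $r\iso\X(h,1)$ by construction.
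\end{proof}

\subsection{Small presheaves}

\begin{definition}\label{small}
For a presheaf $p$ on $\B$ and a small set $S$ of objects of $\B$, let $T_Sp$ be the coequaliser
\[
\coprod_{s,s'\in S}\B(1,s)\,\B(s,s')\,p(s')\rightrightarrows\coprod_{s\in S}\B(1,s)\,p(s)\to T_Sp
\]
of composition in $\B$ and the action on $p$. The action induces a morphism $\tau_S\colon T_Sp\to p$, and $p$ is \emph{small} if $\tau_S$ is invertible for some $S$. A weight $\vec p$ is \emph{colimit-small} if every $p_k$ has small columns.
\end{definition}

This agrees with \cite[Definition~9.34]{AM26}, as we check in Remark~\ref{agreement}.

\begin{lemma}\label{generation}
The small presheaves on $\B$ form the least class that contains the representables and is closed under the operations $p\mapsto pu$ and under small ordinary colimits.
\end{lemma}

\begin{proof}
Every $T_Sp$ visibly lies in the least such class. Conversely, consider the presheaves $p$ for which there is a small $S_0$ such that $\tau_S$ is invertible for all small $S\supseteq S_0$. They include $\B(1,b)$: when $b\in S$, inserting the identity of $b$ exhibits $\B(1,b)$ as a split coequaliser of the pair above. They are closed under both operations, because $T_S$ and $\tau_S$ commute with both, and a small union of small sets is small.
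\end{proof}

\begin{proposition}\label{existence}
Let $p$ be a small presheaf on $\B$.
\begin{enumerate}
\item The hom $[p,r]$ exists for every presheaf $r$ on $\B$.
\item The tensor $q\otimes p$ exists and is small, for every $q\colon\B\lto\A$ with small columns.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $p$, as Lemma~\ref{generation} permits, with the following formulae.
\[
\begin{array}{c@{\qquad}c@{\qquad}c}
\toprule
\text{Presheaf}&\text{Hom into }r&\text{Tensor with }q\\
\midrule
\B(1,b)&r(b)&q(1,b)\\
pu&[p,r]\rf u&(q\otimes p)u\\
\colim_jp_j&\lim_j\,[p_j,r]&\colim_j\,(q\otimes p_j)\\
\bottomrule
\end{array}
\]
The first row is \eqref{bend}. The other two follow from the natural bijections
\[
\cells{\vec q,pu,v}{-}\iso\cells{\vec q,p,uv}{-},\qquad
\cells{\vec q,\colim_jp_j,v}{-}\iso\lim\nolimits_j\,\cells{\vec q,p_j,v}{-},
\]
in which $\vec q$ is either empty or $q$; the latter holds because composition in $\V$ preserves small colimits. In the last row, $[p_j,r]$ and $q\otimes p_j$ are functorial in $j$ by their universal properties. The units of the three tensors are, respectively, the action $\rho$, the unit for $p$ whiskered by $u$, and the colimit of the units for the $p_j$. Each tensor is small by Lemma~\ref{generation} applied to $\A$.
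\end{proof}

\begin{remark}\label{agreement}
In \cite{AM26}, smallness of $p$ means that, for the inclusion $i$ of the full sub-$\V$-category on some small $S$, each action $\B(b,i),p(i,1)\tto p(b)$ is a left-composite, and $p(i,1)$ is lifting. Since composition preserves small colimits, $(T_Sp)(b)$ is the tensor $\B(b,i)\otimes p(i,1)$. By Lemma~\ref{parameters}(2), the first condition therefore says that $\tau_S$ is invertible. The second always holds. Indeed, inserting the identity of $s$ splits the coequaliser at each $s\in S$, so $p(i,1)$ is small in our sense, and hence lifting by Proposition~\ref{existence}(1) and Lemma~\ref{parameters}(1).
\end{remark}

\subsection{Enriched cocompletions}

The small presheaves on $\A$ form a $\V$-category $\mathcal P\A$ with homs $[e,e']$. Its identities and composition are the transposes of the identity of $e$ and of $e[e,e'][e',e'']\to e'[e',e'']\to e''$; the axioms hold because maps into a hom are determined by their transposes.

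Let $\E\subseteq\mathcal P\A$ be any full sub-$\V$-category containing the representables. Define $\pi\colon\E\lto\A$ by $\pi(a,e):=e(a)$, with the counits as right action. By Lemma~\ref{parameters}(1), $\pi$ is dense; by the same lemma and Proposition~\ref{existence}(1), it is lifting. If the columns of a distributor $k\colon\Z\lto\A$ lie in $\E$, then $k=\pi(1,c)$, where the $\V$-functor $c$ sends $z$ to $k(1,z)$ and acts on homs by the transpose of the right action on $k$. In particular, $\A(1,1)=\pi(1,y)$ for the Yoneda embedding $y$. Thus \S\ref{setting} applies to every such $\E$.

\begin{theorem}[{\cite[Theorem~9.44]{AM26}}]\label{enriched}
Let $\Phi$ be a class of colimit-small weights and let $\A$ be any $\V$-category. Then $\mathcal P\A$ is $\Phi$-cocomplete. If $\E$ is its least full replete sub-$\V$-category that contains the representables and is closed under $\Phi$-colimits, then $y\colon\A\to\E$ is a $\Phi$-cocompletion.
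\end{theorem}

\begin{proof}
Let $\vec p\colon\Z\lcto\B$ be in $\Phi$, and let $g\colon\B\to\mathcal P\A$. By Proposition~\ref{existence}(2) and Lemma~\ref{parameters}(2), $\pi(1,g)\odotl p_1$ exists and has small columns. Repeating this with $p_2,\dots,p_n$, and composing the defining bijections, gives a left-composite $\pi(1,g)\odotl\vec p$ with small columns. By Lemma~\ref{nerve-lemma}(2), these columns are the values of a colimit $\vec p\wc g$ in $\mathcal P\A$.

If $g$ takes values in $\E$, these columns lie in $\E$. Hence $\pi\colon\E\lto\A$ is $\Phi$-closed, and $\Phi$-colimits in $\E$ are given by the same formula. By minimality, an isomorphism-invariant property holds for all objects of $\E$ if it holds for the values of $y$, and passes from the values of any $g\colon\B\to\E$ to those of $c=\vec p\wc g$, for $\vec p\in\Phi$. We use this to check the two conditions of Corollary~\ref{reduction}.

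(a) Let $\X$ be $\Phi$-cocomplete, let $f\colon\A\to\X$, and put $m:=N(\X(f,1))$. By Lemma~\ref{parameters}(3), it suffices that $m(e,1)$ be corepresentable for each object $e$. This holds for the values of $y$, since $m(y,1)\iso\X(f,1)$. If it holds for the values of $g$, then $m(g,1)\iso\X(h,1)$ for some $h\colon\B\to\X$, again by Lemma~\ref{parameters}(3). Since nerves are $\Phi$-exact,
\[m(c,1)\iso m(g,1)\rf\vec p\iso\X(h,1)\rf\vec p\iso\X(\vec p\wc h,1),\]
so it holds for the values of $c$.

(b) Let $m\colon\X\lto\E$ be $\Phi$-exact, with $\X$ arbitrary, and put $m':=N(m(y,1))$. The action $\E(y,1),m\tto m(y,1)$ factors through the right lift as a 2-cell $\alpha\colon m\tto m'$. It suffices that $\alpha(e,1)$ be invertible for each object $e$. This holds for the values of $y$, since $\theta_{m(y,1)}\circ\alpha(y,1)=\ell\circ(\iota_y,1)$ is the identity. Both $m$ and $m'$ respect the colimit $c=\vec p\wc g$, and $\alpha$ commutes with the actions, so $\alpha(c,1)$ is the 2-cell
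\[m(g,1)\rf\vec p\tto m'(g,1)\rf\vec p\]
induced by $\alpha(g,1)$. It is therefore invertible whenever $\alpha(g,1)$ is.
\end{proof}

\section{Context}\label{context}

We finish by recording which parts of the earlier proofs are no longer needed.

In \cite{AM26}, the formal theorem is deduced from a characterisation of cocompletions (Theorem~6.19 there). Its hypotheses are verified using lemmas on iterated lifts and lifts through composites (2.18 and 2.20), a theory of colimits absolute for a loose-cell (2.30--2.34), and separate results on the homs, colimits and embedding of a presheaf object (3.9, 3.10, 3.15 and 3.17). Lemma~\ref{nerve-lemma} takes the place of these three groups of results. Corollary~\ref{reduction} retains the short part of the characterisation that is required.

The difference is greater for the enriched theorem. There, \cite{AM26} constructs lifts and composites over small $\V$-categories by ends and coends (9.15). Following Kelly~\cite[Proposition~5.34]{Kel82} and Shulman~\cite[Lemma~10.7]{Shu13}, it then replaces each category along a chain by a small subcategory, and reassociates the resulting left-composites to prove that they exist and are small (2.9, 2.22, 9.38, 9.39 and 9.41). Lemma~\ref{generation} and Proposition~\ref{existence} replace all of this. A union of small sets is taken only once, for an ordinary diagram of presheaves, and chains are only ever composed from the left. Moreover, since Corollary~\ref{reduction} applies directly to the closure of the representables, there is no need to introduce a colimit closure of the weights, to prove it colimit equivalent to $\Phi$, or to identify it with the closure in $\mathcal P\A$ (6.7, 9.14, 9.21, 9.24 and 9.28).

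Those intermediate results have other uses in \cite{AM26}, for instance for enrichment in virtual bicategories. We have reproved only the two theorems stated in the introduction.

\end{document}
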